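\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Mg}{\mathcal{M}}
\newcommand{\Tb}{\mathcal{T}}
\newcommand{\imp}{\supset}
\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\pred}[1]{\mathtt{#1}}
\newcommand{\reduce}{\mathsf{reduce}}
\newcommand{\atoms}{\mathtt{atoms}}
\newcommand{\sat}{\mathtt{sat}}
\newcommand{\out}{\mathtt{out}}
\newcommand{\ip}[1]{\lfloor #1\rfloor}
\newcommand{\tr}[1]{\langle #1\rangle}

\begin{document}

\title{Exact Enforcement of Fixed-Point Policies over Evolving Audit Logs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

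\begin{abstract}
We give an iterative enforcement algorithm for privacy policies with
arbitrarily nested least and greatest fixed points, a case left open by
Garg, Jia and Datta. In their model of incomplete audit logs it is
terminating, correct and minimal, under a static check that coincides
with theirs on policies without fixed points. For logs described by
finitely many constraints, we remove the restrictions on quantifiers
and strengthen minimality to \emph{exactness}: no instance of any
subformula remains in the residual policy if the log determines its
value. This holds over infinite data and dense, unbounded time,
whenever each fixed point has at most one time argument. We determine
precisely which constraints on several time arguments keep exact
enforcement computable; two unconstrained arguments make it
undecidable. With one time argument the data complexity is elementary,
and every elementary problem reduces to the audit of some fixed policy.
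It is polynomial for ordinary logs when the recursion only compares
times by their order.
\end{abstract}

\section{Introduction}

A hospital or a bank that audits its handling of personal information
seldom has all the evidence at once. Some events lie in the future, some
records are missing, and some conditions call for human judgment. Garg,
Jia and Datta~\cite{GJD,GJDccs} address this with an algorithm $\reduce$
that takes a partial log $\Lg$ and a policy $\varphi$ and returns a
residual policy $\psi$. Their main result
\cite[Theorems~4.2, 4.3 and~4.8]{GJD} concerns first-order policies that
pass a mode check. It says that $\reduce$ \emph{terminates}, that it is
\emph{correct} ($\psi$ and $\varphi$ agree on all extensions of $\Lg$),
and that it is \emph{minimal} (the atoms of $\psi$ are atoms of $\varphi$
that $\Lg$ leaves unknown). We enlarge the class of policies in this
result and strengthen its conclusion.

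\paragraph{Policy Specification}
The underlying logic, PrivacyLFP~\cite{WPES}, has two features that the
result excludes. One is fixed points, which are needed for
Section~6802(c) of the Gramm--Leach--Bliley Act (GLBA). Greatest fixed
points are singled out in~\cite{GJD} as the difficult case. The other is
quantification over sets that cannot be enumerated from the log, which
occurs in three clauses of the HIPAA Privacy Rule. We admit both.

\paragraph{Audit logs}
A log is a three-valued structure, and we consider two ways of giving it
to an algorithm. A \emph{moded} log, as in~\cite{GJD}, answers queries
about single atoms and enumerates true ones. A \emph{finitely presented}
log describes its true and its false atoms by constraints. It can
therefore say, for example, that the listed messages are the only ones
sent up to day~40, except possibly during an outage.

\paragraph{Policy Enforcement}
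For moded logs we prove the three properties for policies with arbitrary
alternation of fixed points (Theorem~\ref{thm:moded}). The result
of~\cite{GJD} is the case without fixed points.

Minimality in that sense ignores the guards of quantifiers and the
instances that have not yet been enumerated. So a residual can be
minimal and still fail to report a violation that the log proves
(Example~\ref{eg:deadline}). We call a residual \emph{exact} if every
instance of every subformula that remains in it is undetermined in the
three-valued semantics. An exact residual is $\top$ or $\bot$ precisely
when the log makes the policy true or false.

Our main result, Theorem~\ref{thm:exact}, computes exact residuals on
finitely presented logs with no mode check. It allows any quantifiers,
real-time constraints and frozen times, and any nesting of fixed points
that recur over data and the current time. Later iterations never
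consult the part of the log that is already known.

\paragraph{Limits of Enforcement}
One would like exact enforcement for every policy of the logic. We show
that this is impossible. Call a set of tuples of times \emph{narrow} if,
for some $w$, every entry of every tuple is within $w$ of zero or of the
largest entry. Exact enforcement for recursion through a
constraint-defined set $S$ is computable if and only if $S$ is narrow
(Theorem~\ref{thm:dichotomy}).

\paragraph{Summary of Contributions}
\begin{itemize}
\item Termination, correctness and minimality for least and greatest
fixed points on moded logs (Section~\ref{sec:moded})
\item Exact enforcement without modes on finitely presented logs, through
quantifier elimination for fixed points over dense metric time
(Section~\ref{sec:exact})
\item A polynomial-time case (Section~\ref{sec:instances}), a decidability
dichotomy, and lower bounds for the general case
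(Section~\ref{sec:limits})
\end{itemize}

\paragraph{Organization}
Sections~\ref{sec:logic} and~\ref{sec:structures} define the logic and
its semantics. Section~\ref{sec:enforcement} gives the algorithm,
Section~\ref{sec:instances} treats special cases, and
Section~\ref{sec:limits} contains the negative results.
Section~\ref{sec:related} discusses related work and
Section~\ref{sec:conclusion} concludes. The longer proofs are in the
appendices.

\section{Policy Logic}
\label{sec:logic}

\subsection{Syntax of the Policy Logic}

We add fixed points to the sublogic of~\cite{GJD}:
\[\begin{array}{llcl}
\mbox{Formulas} & \varphi,\theta & ::= & P \mid \top \mid \bot \mid
\theta_1\wedge\theta_2 \mid \theta_1\vee\theta_2 \mid
\forall\vec x.(c\imp\theta) \mid \exists\vec x.(c\wedge\theta) \mid\\
&&& X(\vec t) \mid (\mu X(\vec x).\theta)(\vec t) \mid
(\nu X(\vec x).\theta)(\vec t)\\
\mbox{Restrictions} & c & ::= & P_O \mid \top \mid \bot \mid
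c_1\wedge c_2 \mid c_1\vee c_2 \mid \exists x.c
\end{array}\]
An atom $P$ is \emph{objective} ($P_O$) or \emph{subjective}. Some
objective predicates are \emph{rigid}: they have the same two-valued
meaning in every log. Examples are comparisons and $\vec x\notin S$ for a
given set $S$.

Taking $c=\top$ gives ordinary quantifiers. A quantifier with an empty
list $\vec x$ is a \emph{test}, written $[c]\imp\theta$ or
$[c]\wedge\theta$. In a fixed point, $\theta$ is the \emph{body},
$\vec x$ are the \emph{formals}, and each $X(\vec t)$ in the body is a
\emph{call}. The body may have other free variables. A \emph{policy} is a
closed formula whose bound variables are distinct.

Each predicate $p$ has a dual $\dual p$. The dual $\dual\varphi$, which
serves as negation, exchanges $p$ with $\dual p$, $\top$ with $\bot$,
$\wedge$ with $\vee$, the two quantifiers, and $\mu$ with $\nu$. It
leaves calls and restrictions unchanged. The dual $\dual c$ of a
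restriction is given by De~Morgan's laws.

\subsection{Temporal Operators}

Temporal operators are translated away as in~\cite{GJD}. Each predicate,
including each predicate variable, receives the current time as an extra
argument. Thus \emph{a temporal fixed point whose explicit arguments are
data has exactly one time argument}. Times frozen outside it are free
variables of its body. We read $\pred{in}(\tau,\tau_1,\tau_2)$ as
$\pred{obs}(\tau)\wedge\tau_1\le\tau\wedge\tau\le\tau_2$, where
$\pred{obs}$ holds of the observed time points, and we omit an upper
bound of~$\infty$.

\begin{eg}\label{eg:policies}
The following policy is modeled on limits on the reuse of information.
A party may send $m$ to $r$ only if this is acceptable for that party
and, recursively, for everyone from whom it has received $m$:
\[\begin{array}{l}
\forall p,r,m,\tau.\;\pred{send}(p,r,m,\tau)\imp{}\\
\quad\bigl(\nu X(q).\;\pred{ok}(q,r,m,\tau)\wedge
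\forall q',\tau'.((\pred{send}(q',q,m,\tau')\wedge\tau'\le\tau)\imp X(q'))\bigr)(p).
\end{array}\]
The fixed point is a greatest one because parties may pass $m$ around a
cycle. The next policy has real-time recursion. It asks for a chain of
notices, at most a year apart, that continues until an account is closed:
\[\begin{array}{l}
\forall q,\tau_0.\;\pred{opens}(q,\tau_0)\imp{}\\
\quad\bigl(\nu Y(\tau).\;\exists\tau'.(\pred{in}(\tau',\tau+1,\tau+365)\wedge
(\pred{closes}(q,\tau')\vee(\pred{notice}(q,\tau')\wedge Y(\tau'))))\bigr)(\tau_0).
\end{array}\]
\end{eg}

\section{Partial Structures and Semantics}
\label{sec:structures}

A \emph{structure}, or log, $\Lg$ gives each ground atom a value
$\rho_\Lg(P)\in\{\mathtt{tt},\mathtt{ff},\mathtt{uu}\}$ (true, false or
unknown), with dual atoms receiving dual values. We write $\Lg'\ge\Lg$ if
$\Lg'$ keeps every value of $\Lg$ other than $\mathtt{uu}$. A log is
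\emph{objectively complete} if no objective atom is unknown.

We put $\Lg\models P$ iff $\rho_\Lg(P)=\mathtt{tt}$. The formula
$\forall\vec x.(c\imp\theta)$ is read as
$\forall\vec x.(\dual c\vee\theta)$. All other connectives, including the
fixed points, have their usual two-valued meaning. A policy is
\emph{true} if $\Lg\models\varphi$, \emph{false} if
$\Lg\models\dual\varphi$, and \emph{open} otherwise. This is its
\emph{value}.

Formulas are positive in their atoms, so truth and falsity persist in
extensions (\emph{monotonicity}). In an extension without unknown atoms
the dual is classical negation, so nothing is both true and false
(\emph{consistency}).

\paragraph{Instances}
By a subformula we mean an occurrence outside all restrictions. Let
$V_\theta$ list the individual variables bound above the subformula
$\theta$. An \emph{instance} is a pair $(\theta,\sigma)$, where $\sigma$
assigns values to $V_\theta$. Its value is that of the closed formula
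obtained by replacing free predicate variables with their fixed points,
innermost first, and then applying $\sigma$.

The instances of $\varphi$ form a graph whose \emph{root} is $\varphi$
with the empty assignment. The edges are as follows.
\begin{itemize}
\item A conjunction or disjunction leads to its two components.
\item A quantifier with restriction $c$ and body $\theta$ leads to
$(\theta,\sigma')$ for every extension $\sigma'$ of $\sigma$ to its
variables. This edge is labeled $c\sigma'$. All other edges are labeled
$\top$.
\item A fixed point $\beta=(\eta X(\vec x).\theta)(\vec t)$, where
$\eta\in\{\mu,\nu\}$, leads to $(\theta,\sigma')$. Here $\sigma'$ agrees
with $\sigma$ on $V_\beta$ and maps $\vec x$ to $\vec t\sigma$. A call
$X(\vec t)$ does the same with its own arguments.
\end{itemize}
An instance is \emph{relevant} in $\Lg$ if it is reachable from the root
along edges with true labels. We write $\atoms(\Lg,\varphi)$ for the set
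of ground atoms at relevant instances. For the policies of~\cite{GJD}
this is the set defined there.

\paragraph{The Evaluation Game}
Two players move in this graph. Verifier moves at $\vee$ and $\exists$,
along edges whose label is true. Refuter moves at $\wedge$ and $\forall$,
along edges whose label is not false. The move from a fixed point or a
call is forced. A player who cannot move loses. At an atom, $\top$ or
$\bot$, Verifier wins iff it is true. She wins an infinite play iff the
outermost variable that is called infinitely often is bound by $\nu$.
We use the standard theorem on model-checking games, which holds over
infinite structures.

\begin{fact}[\cite{EJ,Gra}]\label{fact:game}
Verifier has a winning strategy from every true instance, and Refuter has
one from every other instance.
\end{fact}

\paragraph{Moded Logs}
In the model of~\cite{GJD}, the domain and the terms are arbitrary. Each
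predicate used in a restriction has \emph{input} and \emph{output}
positions. As in the examples there, we assume that its truth does not
depend on any other position. An algorithm may query $\rho_\Lg$. For an
atom with ground inputs it may also query $\sat$, which returns the
finite set of substitutions for the output variables that make the atom
true. The predicates $\pred{obs}$, $\pred{send}$ and $\pred{opens}$ have
only outputs. Comparisons and $\vec x\notin S$ have only inputs.

\paragraph{Finitely Presented Logs}
Here there are two sorts: \emph{data}, which is $\mathbb Q$ with its
order, and \emph{time}, which is $\mathbb R_{\ge0}$. Principals and
messages are encoded as data. Constructors of bounded nesting depth, such
as $\pred{doc}(q)$, are encoded by tagged tuples. A term is a variable, a
rational constant, or a \emph{shift} $\tau+k$ of a time variable. We
choose the unit of time so that $k\in\mathbb N$.

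A time $\tau$ has an integer part $\ip\tau$ and a \emph{phase}
$\tau-\ip\tau$. A \emph{constraint} is a Boolean combination of
\begin{itemize}
\item \emph{order atoms} $u<v$ and $u=v$, which compare data or compare
phases, with rational constants allowed;
\item \emph{integer atoms} $\ip\tau\le\ip{\tau'}+k$, $\ip\tau\le k$ and
$\ip\tau\equiv k\pmod d$, for integers $k$ and $d\ge1$.
\end{itemize}
Every comparison of terms is expressible as a constraint. In this setting
rigid predicates are given by constraints. A log is \emph{finitely
presented} if, for each predicate, the true tuples and the false tuples
are given by constraints. This covers finite event lists, gaps, missing
sites, an unknown future, an auditor's answers, and periodic schedules.

\section{Policy Enforcement}
\label{sec:enforcement}

\subsection{Iterative Enforcement Algorithm}

The algorithm of~\cite{GJD} makes a copy of the body of a quantifier for
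each known instance. With fixed points, this unfolding can run around a
cycle forever. We keep the shape of the policy and record its determined
instances in tests.

A \emph{table} $\Tb$ gives each subformula $\theta$ two sets $T_\theta$
and $F_\theta$ of assignments to $V_\theta$. It is \emph{sound} for $\Lg$
if all instances in $T_\theta$ are true in $\Lg$ and all instances in
$F_\theta$ are false. Define
\[
\theta^\Tb \;=\; [V_\theta\notin T_\theta]\imp
\bigl([V_\theta\notin F_\theta]\wedge\theta^\circ\bigr),
\]
where $\theta^\circ$ is $\theta$ with each immediate subformula $\theta'$
replaced by $\theta'^{\,\Tb}$.

Our function $\reduce(\Lg,\varphi)$ computes a sound table. If the table
lists the root, it returns $\top$ or $\bot$ accordingly. Otherwise it
returns $\varphi^\Tb$. The next lemma shows that any sound table gives a
correct residual.

\begin{lem}[Correctness]\label{lem:cut}
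Let $\Tb$ be sound for $\Lg$ and let $\Lg'\ge\Lg$. Each instance
$(\theta,\sigma)$ of $\varphi$ has the same value in $\Lg'$ as the
instance $(\theta^\Tb,\sigma)$ of $\varphi^\Tb$.
\end{lem}
\begin{proof}
Up to forced moves, the game of $\varphi^\Tb$ on $\Lg'$ is the game of
$\varphi$ with one change: play stops with a win for Verifier in the sets
$T_\theta$, and with a win for Refuter in the sets $F_\theta$. By
monotonicity, consistency and Fact~\ref{fact:game}, these sets lie in the
respective winning regions of the original game.

The winning condition ignores finite prefixes, so a play that follows a
winning strategy stays in that player's winning region. It can therefore
meet only stopping points that favor that player. Hence every winning
strategy remains winning, and truth is unchanged.

In the game of the dual of $\varphi^\Tb$, play stops with a win for
Verifier in $F_\theta$ and for Refuter in $T_\theta$. The same argument,
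applied to $\dual\varphi$, shows that falsity is unchanged.
\end{proof}

\begin{defn}
An instance $(\theta,\sigma)$ \emph{survives} if $(\theta^\circ,\sigma)$
is a relevant instance of $\varphi^\Tb$. Equivalently, it is reachable
from the root of $\varphi$ along true edges by a path that avoids the
table. The residual is \emph{exact} if the table is sound and every
surviving instance is open in $\Lg$.
\end{defn}

The root survives unless it is in the table. So an exact residual is
$\top$ iff $\Lg\models\varphi$, and it is $\bot$ iff
$\Lg\models\dual\varphi$.

\subsection{Mode Analysis for Fixed Points}
\label{sec:moded}

For a set $A$ of variables, we define the set $\out(A,c)$ of variables
that $c$ grounds from $A$. For an atom it is $A$ together with the output
variables if all input variables lie in $A$, and it is $A$ otherwise.
Further,
\[\begin{array}{ll}
\out(A,\top)=\out(A,\bot)=A, &
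\out(A,c_1\wedge c_2)=\out(\out(A,c_1),c_2),\\
\out(A,\exists x.c)=\out(A,c)\setminus\{x\},\quad &
\out(A,c_1\vee c_2)=\out(A,c_1)\cap\out(A,c_2).
\end{array}\]
A policy is \emph{well-moded} if two conditions hold at each quantified
subformula $\theta$, with variables $\vec x$ and restriction $c$. First,
in the computation of $\out(V_\theta,c)$ every atom finds its input
variables in the current set. Second,
$\vec x\subseteq\out(V_\theta,c)$.

Without fixed points this is the check $\vdash\varphi$ of~\cite{GJD}. By
\cite[Theorems~4.5 and~4.7]{GJD}, each instance of such a quantifier has
finitely many true edges on a moded log, and they are computable.
Recursion needs one more check.

\begin{defn}
Let $\beta$ be an outermost fixed point. Give its body the set
$A=V_\beta$. Propagate this set down the syntax tree, replacing $A$ by
$\out(A,c)$ on passing a restriction $c$, and let $A_\theta$ be the set
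that reaches $\theta$. The policy is \emph{anchored} if, for every call
or fixed point $\theta$ in the body of such a $\beta$, each argument of
$\theta$ is a formal or a term whose variables lie in $A_\theta$.
\end{defn}

Policies without fixed points are anchored, and so are both policies of
Example~\ref{eg:policies}.

\begin{thm}[Enforcement on moded logs]\label{thm:moded}
Let $\varphi$ be well-moded, with finitely many relevant instances in the
moded log $\Lg$. Then $\reduce(\Lg,\varphi)$ terminates with a well-moded
policy $\psi$ such that:
\begin{enumerate}
\item $\varphi$ and $\psi$ have the same value in every $\Lg'\ge\Lg$;
\item $\atoms(\Lg,\psi)\subseteq\atoms(\Lg,\varphi)\cap
\{P\mid\rho_\Lg(P)=\mathtt{uu}\}$;
\item if $\Lg$ is known to be objectively complete, then $\psi$ is exact.
\end{enumerate}
If $\varphi$ is also anchored, then the finiteness hypothesis holds for
every moded log and $\psi$ is anchored. In that case, for fixed
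$\varphi$, the number of steps is polynomial in any bound $b$ on the
number of answers to a $\sat$ query.
\end{thm}
\begin{proof}
See Appendix~\ref{app:moded}.
\end{proof}

\subsection{Exact Enforcement without Modes}
\label{sec:exact}

We now turn to finitely presented logs and drop the mode check. We first
\emph{normalize} the policy by moving every restriction that contains a
non-rigid atom into the body of its quantifier. For example,
$\forall\vec x.(c\imp\theta)$ becomes
$\forall\vec x.(\top\imp(\dual c\vee\theta))$. Relevance is then
independent of the log, so we write $\atoms(\psi)$. This set contains
every atom that $\psi$ can ever ask the log about, including those in
guards and those about future events.

\begin{defn}
A set $S$ of tuples of times is \emph{$w$-narrow}, for $w\in\mathbb N$,
if every entry $\tau_i$ of every $\vec\tau\in S$ satisfies $\tau_i\le w$
or $\tau_i\ge\max\vec\tau-w$. It is \emph{narrow} if it is $w$-narrow for
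some $w$.

A call with time arguments $\vec t$ is \emph{confined to $S$} if, within
the body of its fixed point, it lies below a test $[S(\vec t)]$. A formula
is \emph{narrow} if it comes with a number $w$ such that each call with at
least two time arguments is confined to a $w$-narrow set.
\end{defn}

In particular, a policy is narrow if each fixed point has at most one
time argument. There is no condition on data arguments, free time
variables, shifts, quantifiers or alternation. A recursion may also carry
several deadlines within a fixed window of the current time.

\begin{thm}[Quantifier elimination]\label{thm:qe}
Given a finitely presented log and a narrow formula without free
predicate variables, one can compute a constraint that defines the
assignments under which the formula is true.
\end{thm}
\begin{proof}
See Appendix~\ref{app:qe}.
\end{proof}

The usual translation of fixed points into set quantifiers does not prove
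this, because monadic second-order logic over dense time with $+1$ is
undecidable~\cite{AH}. However, a fixed point is invariant under the
order-preserving maps of phases and data that fix its constants and free
variables. An invariant relation with one time argument is described by
finitely many sets of integers, and quantification over those is
decidable.

\begin{thm}[Exact enforcement]\label{thm:exact}
Let $\varphi$ be a normalized narrow policy and let $\Lg$ be finitely
presented. Then $\reduce(\Lg,\varphi)$ terminates with a normalized
narrow policy $\psi$ that has the following properties.
\begin{enumerate}
\item \emph{Correctness.} $\varphi$ and $\psi$ have the same value in
every $\Lg'\ge\Lg$, finitely presented or not.
\item \emph{Exactness.} $\psi$ is exact. Moreover, an instance that
survives in $\psi$ survives under every sound table.
\item \emph{Independence of the old log.} The set $\atoms(\psi)$ is given
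by computable constraints and contains only atoms unknown in $\Lg$. Any
two structures that agree on it give $\psi$ the same value.
\item \emph{Independence of history.} Let $\Lg'\ge\Lg$ and $\Mg$ be
finitely presented and agree on $\atoms(\psi)$. Then
$\reduce(\Lg',\varphi)$ is computable, up to equivalence of constraints,
from $\psi$ and $\Mg$ alone.
\end{enumerate}
For fixed $\varphi$, the running time of $\reduce(\Lg,\varphi)$ is
elementary in the size of the presentation of $\Lg$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:exact}.
\end{proof}

\begin{eg}\label{eg:deadline}
Consider a simplified form of the response policy of~\cite{GJD}:
\[
\forall q,\tau.\bigl(\pred{req}(q,\tau)\imp
\exists\tau'.((\pred{in}(\tau',\tau,\tau+30)\wedge\pred{reply}(q,\tau'))\wedge\top)\bigr).
\]
Let the log be complete up to day~40 and unknown afterwards. Suppose that
Alice made the only request, on day~3, and received no reply. The policy
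is false. The algorithm of~\cite{GJD} returns a conjunction of two
quantified formulas. Its rules for deleting quantifiers are justified
only for objectively complete logs or for safety and co-safety properties
built from past formulas, so they do not apply. Our algorithm returns
$\bot$.

If Alice received a reply on day~11, then the body of the outer
quantifier is true for all $\tau\le40$. Our table is then the same as if
no request had been made.
\end{eg}

\section{Specific Instances of Enforcement}
\label{sec:instances}

\subsection{Execution in Polynomial Time}

A relation is \emph{plain} if it is defined by a Boolean combination of
comparisons between variables and constants, with times compared as real
numbers. A log is plain if it is presented by plain relations. Event
lists with gaps and completeness declarations are plain.

A \emph{block} is a subformula with no free predicate variable and at
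most one free time variable. A normalized policy is
\emph{order-recursive} if its rigid atoms are comparisons of terms and
every shift in the body of a fixed point lies in a block of that body.
The number of time arguments is unrestricted. The first policy of
Example~\ref{eg:policies} is order-recursive. It remains so if
$\pred{ok}$ is replaced by a real-time condition such as consent within
the last 30 days.

\begin{thm}\label{thm:poly}
For each fixed order-recursive policy, a residual with properties 1--3 of
Theorem~\ref{thm:exact} is computable in polynomial time from a plain
log.
\end{thm}
\begin{proof}
See Appendix~\ref{app:poly}.
\end{proof}

\subsection{Earliest Verdicts}

Theorems~5.4 and~5.5 of~\cite{GJD} detect violations of safety properties
and satisfaction of co-safety properties. They require past formulas, a
complete past, and no subjective predicates. On finitely presented logs,
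parts~2 and~4 of Theorem~\ref{thm:exact} remove all three requirements.

\begin{cor}
Let $\varphi$ be narrow and let $\Lg_1\le\Lg_2\le\cdots$ be finitely
presented. Iterated enforcement returns $\bot$ at step $i$ iff
$\Lg_i\models\dual\varphi$, and returns $\top$ at step $i$ iff
$\Lg_i\models\varphi$.
\end{cor}

\section{Limits of Enforcement}
\label{sec:limits}

The results of this section are proved in Appendix~\ref{app:limits}. Let
$\Lg_\emptyset$ be the log in which every non-rigid atom is unknown.

\begin{thm}[Dichotomy]\label{thm:dichotomy}
Let $S$ be a set of $r$-tuples of times defined by a constraint. Consider
the policies in which every call has $r$ time arguments and is confined
to $S$. If $S$ is narrow, exact residuals for these policies are
computable on all finitely presented logs. Otherwise
$\Lg_\emptyset\models\varphi$ is undecidable, even for well-moded,
anchored policies of this class with a single fixed point.
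\end{thm}

The set of all $r$-tuples is narrow for $r=1$ and not for $r=2$. The next
theorem shows that the elementary bound in Theorem~\ref{thm:exact} cannot
be replaced by a tower of exponentials whose height is independent of the
policy.

\begin{thm}[Data complexity]\label{thm:elementary}
Let $A\subseteq\{0,1\}^*$ be decidable in elementary time. There is a
policy $\varphi_A$, with one time argument in each fixed point, and a
polynomial-time map $u\mapsto\Lg_u$ such that $u\in A$ iff
$\Lg_u\models\varphi_A$. The logs $\Lg_u$ are finite lists of facts, with
all other facts false.
\end{thm}

Three other natural strengthenings also fail.

\begin{prop}\label{prop:limits}\leavevmode
\begin{enumerate}
\item No algorithm that learns about a moded log only through $\rho_\Lg$
and $\sat$ is always exact, even for the policy
$\forall x.(p(x)\imp\bot)$.
\item No such algorithm is terminating, correct and minimal on all
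well-moded policies with fixed points. So the finiteness hypothesis of
Theorem~\ref{thm:moded} cannot be omitted.
\item Say that an atom \emph{influences} $\varphi$ if changing that atom
alone changes the value of $\varphi$ in some structure. Influence is
undecidable, even without fixed points. So the computed set
$\atoms(\psi)$ cannot always be the set of influential atoms, even on
$\Lg_\emptyset$.
\end{enumerate}
\end{prop}

\section{Related Work}
\label{sec:related}

\paragraph{Policy Enforcement with Temporal Logic}
The logic, the partial structures, the mode check and the three basic
properties are due to Garg, Jia and Datta~\cite{GJD,GJDccs}. Our tables
develop their use of conjuncts $\vec x\notin S$. An earlier report by
DeYoung et al.~\cite{LFPaudit} studies audit for PrivacyLFP by model
checking. Chowdhury et al.~\cite{CJGD} refine mode checking to support
caching in a runtime monitor.

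Basin et al.~\cite{BKMZ} monitor first-order policies over incomplete and
disagreeing logs. The closest precedent for exact verdicts is the work of
Basin, Klaedtke and Z\u{a}linescu~\cite{BKZ}. Their monitors are sound and
complete for a three-valued semantics of metric temporal logic with
freeze quantifiers over data. That logic has neither general quantifiers
nor fixed points. Lima et al.~\cite{LHT} monitor metric first-order
temporal logic on stream prefixes, and Zingg et al.~\cite{Zingg} add
past-guarded recursive definitions to it. We know of no earlier
enforcement algorithm that combines partial logs with alternating fixed
points over data and metric time. Unlike these monitors, ours has not
been implemented.

\paragraph{Fixed Points over Infinite Domains}
Evaluating recursion on order types comes from constraint
databases~\cite{KKR}. Klin and {\L}e{\l}yk~\cite{KL} use invariance in
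the same way for alternating fixed points over orbit-finite structures.
Unbounded metric time has infinitely many orbits, so those methods do not
suffice here. Splitting time into integer parts and ordered phases is the
idea behind the regions of Alur and Dill~\cite{AD}.

Periodicity of recursion with one temporal argument goes back to Chomicki
and Imieli\'nski~\cite{CI}. Over dense time, reasoning in DatalogMTL is
decidable~\cite{WCKK}, also with stratified negation~\cite{TWCK}, while
stable negation makes it undecidable~\cite{WTCK}. Theorem~\ref{thm:qe}
allows alternation, first-order quantification over time, and free time
variables in fixed points.

Our lower bounds adapt Minsky's machines~\cite{Minsky} and Stockmeyer's
technique of building long yardsticks from short ones~\cite{Sto}.
Anchoring is a sufficient condition for a finiteness property of the kind
that Sagiv and Vardi~\cite{SV} study for Datalog.

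\section{Conclusion}
\label{sec:conclusion}

Iterative enforcement extends to least and greatest fixed points. On
finitely presented logs it can be made exact without any mode check, and
narrowness is precisely the condition on the set of time arguments that
permits this. Two tasks remain. One is to implement the polynomial-time
cases and apply them to the full formalization of GLBA. The other is to
classify real-time recursion by the relation between the arguments of
successive calls, which Theorem~\ref{thm:dichotomy} does not address.

\appendix

\section{Proofs from Section~\ref{sec:enforcement}}

\subsection{Proof of Theorem~\ref{thm:moded}}
\label{app:moded}

\paragraph{The table.}
Enumerate the finite set $R$ of relevant instances by a graph search.
Call a quantifier instance \emph{settled} if its restriction is rigid or
if the log is known to be objectively complete. Every edge that leaves a
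settled instance has a true or a false label.

Play the evaluation game on $R$ using only true edges, and let Verifier
lose immediately at each universal instance that is not settled. This is
a finite parity game. Let the sets $T_\theta$ form her winning region.
Define the sets $F_\theta$ in the same way from $\dual\varphi$, which has
the same graph of instances.

A strategy that wins the finite game for Verifier avoids unsettled
universal instances. At every other instance both players have the same
moves as in the full game. So the strategy wins the full game, and the
table is sound. Lemma~\ref{lem:cut} gives part~1.

Every surviving instance lies in $R$, and every atomic instance in $R$
with a known value is in the table. This gives part~2. If all quantifier
instances are settled, the finite games are exactly the reachable parts
of the full games. The table then lists every determined instance in $R$,
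which gives part~3.

The new tests use only variables in scope and have no outputs. They
therefore preserve well-modedness and anchoring.

\paragraph{Finiteness for anchored policies.}
We first note a property of restrictions.
\begin{quote}
$(*)$ For all $c$ and $A$ and every finite set $D$ of values, there is a
finite set $D'$ such that every assignment that makes $c$ true and maps
$A$ into $D$ maps $\out(A,c)$ into $D'$.
\end{quote}
This follows by induction on $c$. For an atom whose inputs lie in $A$,
add to $D$ the answers to the finitely many possible $\sat$ queries. For
other atoms, $\top$ and $\bot$, take $D'=D$. For a conjunction, apply the
hypothesis twice in succession. For a disjunction, take the union of the
two sets. For $\exists x.c$, extend the assignment by a witness. For
fixed $c$, the size of $D'$ is polynomial in $|D|$ and $b$.

Next, if $(\theta,\sigma)$ is relevant, then $\sigma$ satisfies every
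restriction above $\theta$, and its restriction to each ancestor of
$\theta$ gives a relevant instance. Both facts follow by induction along
a path from the root, because a call leaves the variables bound above its
fixed point unchanged.

Fix a relevant instance $(\beta,\sigma_0)$ of an outermost fixed point,
and consider the relevant instances $(\theta,\sigma)$ in its body that
extend $\sigma_0$. Applying $(*)$ down the syntax tree gives a finite set
$D_\theta$ that contains $\sigma(A_\theta)$ for all of them. Let $G$
consist of the initial arguments of $\beta$ together with the values of
all argument terms over $A_\theta$ under assignments into $D_\theta$.
This set is finite. Every other argument copies a formal. By induction
along paths, all formals therefore take values in $G$.

Now count relevant instances down the syntax tree. A quantifier
multiplies their number by at most the largest number of true edges at
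one of its finitely many instances. A fixed point with $k$ formals
multiplies it by at most $|G|^k$. So $R$ is finite, and for fixed
$\varphi$ its size is polynomial in $b$. The two games have a fixed
number of priorities, so nested iteration solves them in polynomial
time.\qed

\subsection{Proof of Theorem~\ref{thm:qe}}
\label{app:qe}

We use B\"uchi's theorem~\cite{Buchi}: from a formula of monadic
second-order logic (MSO) over $(\mathbb N,<)$ one can compute a B\"uchi
automaton that accepts exactly the encodings of its satisfying
assignments.

Read restrictions as ordinary subformulas, and replace each atom by the
constraint that defines its truth. In this proof $V_\theta$ also includes
the free variables of the given formula.

\paragraph{Types and symmetries.}
A data value is its own \emph{dense component}. The dense component of a
time is its phase. Let $C$ be the finite set of data constants and phase
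constants that occur, together with the phase $0$. The \emph{type} of a
tuple records all comparisons among its dense components and the members
of $C$ of the same sort. There are finitely many types for each list of
variables. By density, every extension of the type of a tuple to more
variables is realized by some extension of that tuple.

A \emph{symmetry} is a pair of increasing bijections, of $\mathbb Q$ and
of $[0,1)$, that fix $C$ pointwise. It acts on a time by changing only the
phase. Symmetries preserve all our constraints and commute with shifts.
Two tuples have the same type iff some symmetry maps the dense components
of one to those of the other; piecewise linear maps suffice.

\paragraph{Lines.}
Let $X$ have $r$ time arguments. A \emph{line} is a map
$\ell:\mathbb N\to\mathbb N^r$ in which each coordinate has the form
$n\mapsto k$ or $n\mapsto n+k$, with $0\le k\le w$. Let $U$ be the set of
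argument tuples of $X$ whose integer parts lie on one of these finitely
many lines.

The set $U$ contains every tuple whose times $\vec\tau$ lie in a
$w$-narrow set: take $n=\max(\ip{\max\vec\tau}-w,\,0)$. If $r\le1$, it
contains all tuples. Let $\Phi$ be the monotone operator that the body of
$X$ defines, for given values of its free individual and predicate
variables. By confinement, the body consults $X$ only on $U$. Hence
\begin{equation}\label{eq:confine}
\Phi(Z)=\Phi(Z\cap U)\qquad\text{for every relation }Z.
\end{equation}

\paragraph{Coding invariant relations.}
Let $X$ be bound at $\beta$ with formals $\vec x$. Introduce a set
variable $X_{\pi,\ell}$ for each line $\ell$ and each type $\pi$ of
$(V_\beta,\vec x)$, and put
\[
\mathrm{mem}_\pi(\vec m)\;=\;\bigvee_\ell\exists n.\,
(\vec m=\ell(n)\wedge n\in X_{\pi,\ell}).
\]
Fix values $\vec a$ for $V_\beta$. A family of sets $X_{\pi,\ell}$
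\emph{codes} the relation that contains $\vec b$ iff $\mathrm{mem}_\pi$
holds of the integer parts of $\vec b$, where $\pi$ is the type of
$(\vec a,\vec b)$.

Every relation $Z\subseteq U$ that is invariant under the symmetries
fixing $\vec a$ has a code. Indeed, whether $\vec b\in Z$ then depends
only on $\pi$ and on the integer parts of $\vec b$. So we may put $n$ in
$X_{\pi,\ell}$ when the tuples with type $\pi$ and integer parts
$\ell(n)$ lie in $Z$. Conversely, every coded relation is invariant under
these symmetries.

\paragraph{Translation.}
For each subformula $\theta$ and each type $\kappa$ of $V_\theta$ we
construct an MSO formula $\tr\theta_\kappa$ with the following property.
For every assignment $\sigma$ of type $\kappa$ and every choice of the set
variables, $\tr\theta_\kappa$ holds of the integer parts of $\sigma$ iff
$\theta$ holds under $\sigma$ and the coded relations.

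\smallskip\noindent\textbf{Case.} $\theta$ is a constraint. The type
$\kappa$ decides its order atoms, and its integer atoms are MSO-definable.

\smallskip\noindent\textbf{Case.} $\theta$ is a conjunction or a
disjunction. Translate the components.

\smallskip\noindent\textbf{Case.} $\theta=\exists x.\theta'$. Take the
disjunction of $\tr{\theta'}_\pi$ over the extensions $\pi$ of $\kappa$
to $x$. If $x$ is a time, also quantify its integer part existentially.
This is correct because each extension is realized and the integer part
can be chosen independently of the phase. Universal quantifiers are dual.

\smallskip\noindent\textbf{Case.} $\theta=X(\vec t)$, with $X$ bound at
$\beta$. Take $\mathrm{mem}_\pi(\ip{\vec t})$, where $\pi$ is the type of
$(V_\beta,\vec t)$. This type is determined by $\kappa$, since shifts do
not change phases.

\smallskip\noindent\textbf{Case.}
$\theta=(\eta X(\vec x).\theta')(\vec t)$. Let $\pi$ range over the
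extensions of $\kappa$ to $\vec x$, and let $\pi_0$ be the type of
$(V_\theta,\vec t)$. Write $\vec m$ for the integer parts of the formals
and $\mathbf X$ for the family of set variables of $X$. For $\eta=\mu$ and
$\eta=\nu$ respectively, take
\begin{align*}
&\forall\mathbf X.\Bigl(\Bigl(\bigwedge_\pi\forall\vec m.\,
\bigl((U(\vec m)\wedge\tr{\theta'}_\pi(\vec m))\to\mathrm{mem}_\pi(\vec m)\bigr)\Bigr)
\to\tr{\theta'}_{\pi_0}(\ip{\vec t})\Bigr),\\
&\exists\mathbf X.\Bigl(\Bigl(\bigwedge_\pi\forall\vec m.\,
\bigl(\mathrm{mem}_\pi(\vec m)\to\tr{\theta'}_\pi(\vec m)\bigr)\Bigr)
\wedge\tr{\theta'}_{\pi_0}(\ip{\vec t})\Bigr).
\end{align*}
By the induction hypothesis, the first says that
$\vec t\sigma\in\Phi(Z)$ for every coded $Z$ with
$\Phi(Z)\cap U\subseteq Z$. The second says that
$\vec t\sigma\in\Phi(Z)$ for some coded $Z$ with $Z\subseteq\Phi(Z)$.

Let $Z^*$ be the fixed point in question. A symmetry that fixes $\sigma$
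preserves the coded relations of all outer predicate variables. It
therefore commutes with $\Phi$ and preserves $Z^*$. Hence $Z^*\cap U$ is
coded, and $\Phi(Z^*\cap U)=Z^*$ by~\eqref{eq:confine}.

Suppose $\eta=\mu$. If the formula holds, then taking $Z=Z^*\cap U$ gives
$\vec t\sigma\in Z^*$. Conversely, let $\Phi(Z)\cap U\subseteq Z$. Then
$\Phi(\Phi(Z))=\Phi(\Phi(Z)\cap U)\subseteq\Phi(Z)$, so
$Z^*\subseteq\Phi(Z)$ by the Knaster--Tarski theorem. Thus
$\vec t\sigma\in Z^*$ implies the formula.

Suppose $\eta=\nu$. If $\vec t\sigma\in Z^*$, then $Z^*\cap U$ is a
witness. Conversely, $Z\subseteq\Phi(Z)$ implies
$\Phi(Z)\subseteq\Phi(\Phi(Z))$, so $\Phi(Z)\subseteq Z^*$. Thus the
formula implies $\vec t\sigma\in Z^*$.

\paragraph{Back to constraints.}
For the given formula $\theta$, the translation $\tr\theta_\kappa$ has no
free set variables. A tuple $\vec m$ is encoded by the word whose $n$th
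letter is $\{i\mid m_i=n\}$. This word has the form
$\emptyset^{g_1}a_1\cdots\emptyset^{g_k}a_k\emptyset^\omega$ with all
$a_j\ne\emptyset$.

Let $M$ be the Boolean transition matrix of the letter $\emptyset$ in an
automaton for $\tr\theta_\kappa$. Compute $B$ and $d\ge1$ with
$M^{B+d}=M^B$. Acceptance depends only on $a_1,\dots,a_k$ and on the
following information about each $g_j$: whether it is below $B$, its
value if so, and its residue modulo $d$ if not. This divides the tuples
into finitely many classes, each defined by a Boolean combination of
integer atoms. Testing one word from each class gives a constraint
$\gamma_\kappa$ equivalent to $\tr\theta_\kappa$. The required constraint
is $\bigvee_\kappa(\kappa\wedge\gamma_\kappa)$.

\paragraph{Cost.}
Fix the formula except for the constraints at its leaves. There are
polynomially many types, and each leaf has an automaton of exponential
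size. Each level of the syntax tree adds a bounded number of
exponentials, through unions, products, projections and complements. The
computation is therefore elementary in the size of the constraints.\qed

\subsection{Proof of Theorem~\ref{thm:exact}}
\label{app:exact}

Replacing free predicate variables by their fixed points preserves
narrowness, and so does taking duals. By Theorem~\ref{thm:qe} we can
therefore compute constraints for the true and the false instances of
each subformula $\theta$. This also gives a constraint $O_\theta$ for its
open instances.

Call an instance \emph{visited} if it is the end of a path from the root
along true edges on which all earlier instances are open. Our table lists
the visited instances that are true or false. We must show that it is
computable.

Fix a subformula $\theta_0$ and a fresh copy $\vec z$ of $V_{\theta_0}$.
For each subformula $\theta$ define
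\[
\theta^{\to}\;=\;h_\theta\vee(O_\theta(V_\theta)\wedge\theta^\diamond).
\]
Here $h_\theta$ is $V_\theta=\vec z$ if $\theta=\theta_0$, and is $\bot$
otherwise. The formula $\theta^\diamond$ is:
\begin{itemize}
\item $\bot$, if $\theta$ is an atom, $\top$ or $\bot$;
\item $\theta_1^\to\vee\theta_2^\to$, if $\theta$ is
$\theta_1\wedge\theta_2$ or $\theta_1\vee\theta_2$;
\item $\exists\vec x.(c\wedge\theta_1^\to)$, if $\theta$ is a quantifier
of either kind with restriction $c$ and body $\theta_1$;
\item $(\mu X(\vec x).\theta_1^\to)(\vec t)$, if $\theta$ is
$(\eta X(\vec x).\theta_1)(\vec t)$;
\item $\theta$ itself, if $\theta$ is a call.
\end{itemize}
In the game of $\varphi^\to$, Verifier chooses a path through the
instances of $\varphi$. Refuter can only challenge an instance as not
open, and he wins all infinite plays. So $\varphi^\to$ holds of $\vec z$
iff $(\theta_0,\vec z)$ is visited. The calls and their confining tests
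are retained, and $\vec z$ occurs only free. Hence $\varphi^\to$ is
narrow, and Theorem~\ref{thm:qe} gives a constraint for the visited
instances.

The table is thus given by constraints, and the residual is normalized
and narrow. For fixed $\varphi$ we have applied Theorem~\ref{thm:qe} a
bounded number of times to formulas of fixed shape, so the total time is
elementary.

\smallskip\noindent\emph{Parts 1 and 2.} The table is sound, so
Lemma~\ref{lem:cut} gives part~1. The first determined instance on any
true path from the root is visited and hence lies in the table. So an
instance survives iff it is reached by a true path consisting entirely of
open instances. Such a path avoids every sound table. This proves part~2.

\smallskip\noindent\emph{Part 3.} The set $\atoms(\psi)$ consists of the
atoms at open visited instances. They are unknown in $\Lg$, and a
constraint for them is obtained by projection, using
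Theorem~\ref{thm:qe}. All restrictions of $\psi$ are rigid. Hence, on any
structure, a play of the game of $\psi$ or $\dual\psi$ that starts at a
relevant instance stays among the relevant instances. The value of every
relevant instance, and in particular of the root, therefore depends only
on $\atoms(\psi)$.

\smallskip\noindent\emph{Part 4.} If $\psi$ is $\top$ or $\bot$, return
it. Otherwise let $E$ be the set of instances visited for $\Lg$. For
$(\theta,\sigma)\in E$, the instance $(\theta^\Tb,\sigma)$ is relevant in
$\psi$. By the proof of part~3, its value in $\Mg$ equals its value in
$\Lg'$. By Lemma~\ref{lem:cut}, this is the value of $(\theta,\sigma)$ in
$\Lg'$. So Theorem~\ref{thm:qe}, applied to $\psi$ and $\Mg$, yields
constraints that give the correct $\Lg'$-values on $E$.

An instance that is open in $\Lg'$ is open in $\Lg$. The paths that define
the visited instances for $\Lg'$ therefore stay within $E$. Running the
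construction above with these constraints produces the table for
$\Lg'$.\qed

\section{Proofs from Section~\ref{sec:instances}}
\label{app:poly}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The proofs of parts 1--3 in Appendix~\ref{app:exact} use narrowness only
to compute the true, false and visited instances and their projections.
We compute these sets in polynomial time. The number of variables is
bounded throughout.

A \emph{difference relation} is a Boolean combination of data comparisons
and of time comparisons $\tau\le\tau'+k$, $\tau\le a$ and $\tau\ge a$,
with $k$ an integer and $a$ rational. In bounded dimension, $s$
comparisons divide the space into polynomially many cells, which can be
listed in polynomial time. So Boolean operations and substitution of
terms take polynomial time. The same holds for projection, by
Fourier--Motzkin elimination on each cell. A difference relation with at
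most one time variable is plain.

\smallskip\noindent\emph{Values.} We use induction on subformulas without
free predicate variables. Connectives and quantifiers need a bounded
number of the operations above.

For a fixed point $\beta$, first evaluate the maximal blocks of its body
by induction. Their sets of true and false instances are plain, and the
rest of the body has no shifts. Let $C$ be the set of all constants in
these relations, the log and the policy, together with the time $0$. It
has polynomial size. Consider the increasing bijections of data and of
time that fix $C$. Every stage of every fixed point outside the blocks,
viewed as a relation on its formals and the variables in scope, is
invariant under these bijections. It is therefore a union of order types
over $C$, of which there are polynomially many.

Nested iteration of bounded depth now computes all these fixed points,
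and the values of all subformulas of the body, in polynomial time.
Substituting the initial arguments gives the value of $\beta$. The dual
is treated in the same way.

\smallskip\noindent\emph{Visited instances.} Let $\alpha$ have no free
predicate variable, and let $\theta$ be a subformula of $\alpha$. By the
same induction we compute the pairs $(\sigma,\sigma')$ such that a true
path leads from $(\alpha,\sigma)$ to $(\theta,\sigma')$ with all instances
but the last open. For a connective or quantifier, compose the first step
with the relations for its immediate subformulas.

For a fixed point, a nonempty path takes one step into the body, moves
within the body, and possibly enters a maximal block. It cannot leave a
block, since a block has no free predicate variable. The steps of the
middle part are invariant under the bijections above. Their
reflexive-transitive closure is thus a union of polynomially many order
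types and can be computed by iteration. The part inside a block is given
by induction. A bounded number of compositions completes the computation.
\end{proof}

\section{Proofs from Section~\ref{sec:limits}}
\label{app:limits}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $S$ is narrow, apply Theorem~\ref{thm:exact}. Suppose that it is not.
Let $B$ bound the absolute values of the constants in the integer atoms
of $S$, and let $d$ be a common multiple of their moduli.

Since $S$ is not $r(B+1)$-narrow, there are $\vec s\in S$ and indices
$i,j$ with $s_i>r(B+1)$ and $s_j-s_i>r(B+1)$. Sort the numbers
$0,\ip{s_1},\dots,\ip{s_r}$. There is a gap of more than $B$ between
consecutive numbers somewhere from $0$ to $\ip{s_i}$, and another such
gap from $\ip{s_i}$ to $\ip{s_j}$. By changing phases within their type,
we may take $\vec s$ rational.

Let $\vec u,\vec v\in\{0,1\}^r$ indicate the coordinates above the first
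and the second gap. Widening these gaps by multiples of $d$ changes no
atom of $S$. Hence
\[
\vec\tau(a,b)=\vec s+ad\,\vec u+bd\,\vec v\ \in S
\qquad\text{for all }a,b\in\mathbb N.
\]
These tuples represent two counters. We have $a=0$ iff
$\ip{\tau_i}=\ip{s_i}$, and $b=0$ iff
$\ip{\tau_j}-\ip{\tau_i}=\ip{s_j}-\ip{s_i}$. Increments and decrements are
conjunctions of equations between shifted variables.

Take a deterministic two-counter machine with initial state $q_0$,
halting state $q_h$, and both counters initially zero. Whether it halts
is undecidable~\cite{Minsky}. For each transition $\delta$ with target
state $q_\delta$, a constraint $\pred{step}_\delta(q,\vec\tau,\vec\tau')$
expresses its source state, its test and its update. Let $\varphi$ be
\[
\Bigl(\nu X(q,\vec\tau).\;q\ne q_h\wedge\bigwedge_\delta\forall\vec\tau'.
\Bigl(\bigl(\textstyle\bigwedge_k\pred{obs}(\tau'_k)\wedge
\pred{step}_\delta(q,\vec\tau,\vec\tau')\bigr)\imp
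\bigl([S(\vec\tau')]\imp X(q_\delta,\vec\tau')\bigr)\Bigr)\Bigr)(q_0,\vec s).
\]
Its calls are confined to $S$. It is well-moded and anchored because
$\pred{obs}$ has no inputs.

On $\Lg_\emptyset$ no $\pred{obs}$ atom is false. So the only way for
Refuter to continue the play is to follow the run of the machine. He wins
iff the run reaches $q_h$, since Verifier wins every infinite play. Thus
$\Lg_\emptyset\models\varphi$ iff the machine does not halt.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elementary}]
Let $n=|u|+4$. The true facts of $\Lg_u$ are $\pred{next}(i,i+1)$ for
$0\le i<n$, $\pred{last}(n)$, and $\pred{letter}(i,u_i)$ for
$1\le i\le|u|$. Their arguments are data. No atom is unknown, so duals
express negation. The formula
\[
\mathrm{Pos}(s,i,t)=\bigl(\mu X(j,\tau).\;(j=0\wedge\tau=s)\vee
\exists j',\tau'.(\pred{next}(j',j)\wedge\tau=\tau'+1\wedge X(j',\tau'))\bigr)(i,t)
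\]
says that $i\in\{0,\dots,n\}$ and $t=s+i$. Call a formula $J(s,t)$ a
\emph{ruler of length $N$} if it holds exactly when $t=s+N$. Then
$\exists i.(\pred{last}(i)\wedge\mathrm{Pos}(s,i,t))$ is a ruler of
length~$n$.

\smallskip\noindent\emph{Simulating a machine.} Let $J$ be a ruler of
integer length $N\ge n$. Consider a deterministic Turing machine that
works on $N-2$ cells with marked ends. Write its configurations as rows of
$N$ symbols, with a border symbol $\#$ at each end, and let a halting
configuration repeat forever. Each interior symbol is a fixed function
$f$ of the three symbols above it. Place the rows one after another at
the times $s,s+1,s+2,\dots$.

The first row is described by a formula $\mathrm{Init}(s,g,t)$, which
says that time $t$ lies in that row and carries symbol $g$. It is built
from $J$, comparisons of terms and equality of phases. If the tape is to
hold $u$, it also uses $\mathrm{Pos}$ and $\pred{letter}$. Let
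$\mathrm{Cell}(s,g,t)$ be the least fixed point $Y(g,t)$ of
\[\begin{array}{l}
\mathrm{Init}(s,g,t)\vee\exists t'.\Bigl(J(t',t)\wedge
\Bigl((g=\#\wedge Y(\#,t'))\vee{}\\
\qquad\displaystyle\bigvee_{g_1,\;g_2\ne\#,\;g_3}
\bigl(g=f(g_1,g_2,g_3)\wedge Y(g_1,t'-1)\wedge Y(g_2,t')\wedge Y(g_3,t'+1)\bigr)\Bigr)\Bigr).
\end{array}\]
Symbols are data constants, and $t'-1$ abbreviates a quantified variable
$t''$ with $t''+1=t'$. By induction on rows, $\mathrm{Cell}$ describes
exactly the run. The variable $Y$ has one time argument, and $s$ is free.

\smallskip\noindent\emph{Lengthening the ruler.} Apply this to a fixed
machine that counts in binary until its tape overflows. It runs for at
least $2^{N-2}$ steps. The formula that says ``$t$ is the least time at
which $\mathrm{Cell}(s,\cdot,\cdot)$ has a halting symbol'' is a ruler,
since the run does not depend on $s$. Its length is an integer and is at
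least $N2^{N-2}\ge2^N$.

Because $A$ is elementary, a fixed number of repetitions gives a ruler
long enough to hold the work tape of a machine for $A$ on input $u$. Let
$\varphi_A$ say that the run of this machine, placed at $s=0$, contains an
accepting symbol.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
(1) Take an infinite domain and the log in which every $p(a)$ is false.
An exact algorithm returns $\top$ after finitely many queries. Choose an
atom $p(a)$ whose value it did not request, and make that atom unknown.
All answers, including those of $\sat$, are unchanged. The algorithm again
returns $\top$, but the policy is now open.

\smallskip\noindent(2) Let $s$ be subjective, let $\pred{next}$ have its
first position as input and its second as output, and let
\[
\varphi=\bigl(\nu X(x).\;s(x)\wedge\forall y.(\pred{next}(x,y)\imp X(y))\bigr)(0).
\]
Let $\Lg$ be objectively complete, with $\pred{next}$ the successor
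relation on $\mathbb N$ and every $s(n)$ unknown. Suppose that the
algorithm returns $\psi$. Choose $n$ such that the value of $s(n)$ was not
requested, and let $\Lg'$ extend $\Lg$ by making $s(n)$ false. The
algorithm returns $\psi$ on $\Lg'$ as well.

The policy is open in $\Lg$ and false in $\Lg'$, so by correctness the
same holds for $\psi$. Restrictions are objective, so they have the same
known values in both logs. The games of $\psi$ and $\dual\psi$ therefore
stay within the same relevant instances on both. Since their outcomes
differ, $s(n)$ or its dual belongs to $\atoms(\Lg',\psi)$. This
contradicts minimality on $\Lg'$.

\smallskip\noindent(3) Let $\theta$ be a relational first-order sentence
over data, without equality, order or constants. Let $s$ and $q$ be fresh
atoms. The policy $(s\wedge\theta)\vee q\vee\dual q$ is never false. It is
true iff $q$ is known or both $s$ and $\theta$ are true. So $s$ influences
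it iff $\theta$ is true in some structure. By monotonicity and the
L\"owenheim--Skolem theorem, this holds iff $\theta$ is classically
satisfiable, which is undecidable.
\end{proof}

\end{document}
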